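# Private optimization over unitary orbits by a difference of two Wishart matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mangoubi, Wu, Kale, Thakurta and Vishnoi proved that a linear function can be maximized over a unitary orbit in polynomial time, with pure differential privacy and error $\tilde O(dk\lambda_1/\varepsilon)$. We give a short elementary proof. Add a multiple of $XX^*-YY^*$ to the input, where $X$ and $Y$ are square complex Gaussian matrices, and solve the non-private problem. Privacy reduces to shifting an exponential random variable, and no Markov chain is needed. The error and running time both improve. We also give short proofs of their packing bound and, for $\varepsilon\le d$, of a stronger form of their lower bound.

## 1. Introduction

Write $\langle A,B\rangle=\operatorname{tr}(A^*B)$, and let $\|\cdot\|$ and $\|\cdot\|_F$ be the operator and Frobenius norms. Positive semidefinite (PSD) matrices $M,M'\in\mathbb C^{d\times d}$ are *neighbors* if $M'=M-xx^*+yy^*$ with $|x|,|y|\le1$. An algorithm $\mathcal A$ is *$\varepsilon$-differentially private* ($\varepsilon$-DP) if
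$$\Pr[\mathcal A(M')\in S]\le e^\varepsilon\Pr[\mathcal A(M)\in S]$$
for all neighbors $M,M'$ and all measurable $S$.

The private input $M$ has eigenvalues $\gamma_1\ge\dots\ge\gamma_d\ge0$. The matrix $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_k,0,\dots,0)$ is public, with $\lambda_1\ge\dots\ge\lambda_k\ge0$. The task is to maximize $\langle M,H\rangle$ over the orbit
$$\mathcal O_\Lambda=\{U\Lambda U^*:U\text{ unitary}\}.$$

The main theorem of Mangoubi et al. is the following.

> **Theorem** ([1, Theorem 2.2]). For $\varepsilon\in(0,1)$ there is an $\varepsilon$-DP algorithm that outputs $H\in\mathcal O_\Lambda$ such that, for every $\beta\in(0,1)$, with probability at least $1-\beta$,
> $$\langle M,H\rangle\ge\sum_{i\le k}\gamma_i\lambda_i-\tilde O(dk\lambda_1/\varepsilon).$$
> Here $\tilde O$ hides logarithms of $1/\beta$ and $\operatorname{tr}M$. The number of arithmetic operations is polynomial in $\log(1/\varepsilon)$, $\lambda_1$, $\gamma_1-\gamma_d$ and the bit lengths of $\lambda$ and $\gamma$.

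Their explicit error bound is $O\big(\frac{\lambda_1}{\varepsilon}(dk\log\operatorname{tr}M+\log\frac1\beta)\big)$.

### Earlier proofs

The proof in [1] uses the exponential mechanism [2] and a covering of the orbit. Its hardest step, sampling in polynomial time with bounded density ratio, rests on two other papers. Leake, McSwiggen and Vishnoi [3], who treated the case where $\Lambda$ is a projection, reduce the problem to sampling on a Gelfand–Tsetlin polytope. Mangoubi and Vishnoi [4] run a Dikin walk on the polytope and convert its total variation guarantee into a density-ratio guarantee.

The shortest alternative I know uses private covariance release. D'Orsi and Novikov [5] release a real covariance matrix with operator-norm error $O(d/\varepsilon)$, using the $K$-norm mechanism [6] for the nuclear norm. D'Orsi, Novikov and McKelvie [7] improve the failure probability to $2^{-\Omega(d)}$. Optimizing against such a release gives error $O(dk\lambda_1/\varepsilon)$.

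On that route privacy is immediate, but the noise is difficult to handle. In [5] it is generated by a general convex-body sampler. Its norm is bounded using the joint density of its singular values and three rounds of log-concave concentration.

### What is new

A *standard complex Gaussian* $\xi$ has density $\pi^{-1}e^{-|\xi|^2}$, so $|\xi|^2$ is exponential with mean 1. Throughout, $X$ and $Y$ are independent $d\times d$ matrices of independent standard complex Gaussians.

**Algorithm.**

1. Form $A=M+Z$, where $Z=\frac2\varepsilon(XX^*-YY^*)$.
2. Output $H=V\Lambda V^*$, where the columns of $V$ are orthonormal eigenvectors of $A$, in decreasing order of eigenvalue.

**Theorem 1.**

(a) *For every $\varepsilon>0$ the algorithm is $\varepsilon$-DP. For every $\beta\in(0,1)$, with probability at least $1-\beta$,*
$$\langle M,H\rangle\ge\sum_{i\le k}\gamma_i\lambda_i-\frac{16\lambda_1}{\varepsilon}\Big(8dk+\log\frac1\beta\Big).$$
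*It uses $O(d^3)$ operations and one diagonalization.*

(b) *For $\varepsilon\in(0,1)$, the same privacy and the same error, up to a constant factor, can be achieved without a diagonalization primitive. The worst-case number of operations is*
$$O\Big(d^4\log\frac{2d(1+\gamma_1-\gamma_d)}{\varepsilon}\Big).$$

As in [1, 3, 4], we work with exact real numbers and continuous random variables. An operation is an arithmetic operation, a comparison, a square root or a Gaussian sample.

Theorem 1 proves the theorem of [1] in full, with a different algorithm. It removes the factor $\log\operatorname{tr}M$. The running time is independent of $\lambda_1$ and logarithmic in $\gamma_1-\gamma_d$.

Section 2 contains the main argument, and Section 3 accounts for the cost of diagonalizing. Section 4 treats the other results of [1] and is not needed for Theorem 1.

**Sources of the idea.** Perturbing the input and then diagonalizing is standard, as is the comparison of maximizers used below; see [8]. Jiang, Xie and Zhang [9] proposed adding a *single* Wishart matrix whose density on the PSD cone is proportional to $e^{-c\operatorname{tr}W}$. That mechanism is known not to be purely private. Its output always satisfies $A\succeq M$, and this can fail on a neighboring input. Sheffet [10] obtains approximate privacy from Wishart noise.

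Our observation is that one Wishart matrix hides the addition of a vector, and a second, subtracted, hides its removal. For $d=1$ this is the familiar representation of Laplace noise as a difference of exponentials. Differences of Wishart matrices have been studied in random matrix theory [11], but to my knowledge they have not been used for pure privacy.

## 2. Proof of Theorem 1(a)

### Privacy

**Lemma 2.** *For every PSD matrix $P$ and every measurable set $S$,*
$$\Pr[XX^*+P\in S]\le e^{\operatorname{tr}P}\,\Pr[XX^*\in S].$$

*Proof.* Since $S$ is arbitrary, we can add the rank-one summands of $P$ one at a time. The law of $XX^*$ is invariant under unitary conjugation, so we may assume $P=t\,e_1e_1^*$ with $t\ge0$.

The entries of $XX^*$ are the inner products of the rows $x_1,\dots,x_d$ of $X$. Condition on $x_2,\dots,x_d$, and choose a unit vector $u$ orthogonal to them. Write $x_1=w+\xi u$ with $w\perp u$. Then $\xi$ is a standard complex Gaussian independent of $w$. After conditioning on $w$ as well,
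$$XX^*=(\text{a fixed matrix})+|\xi|^2e_1e_1^*.$$
Adding $P$ replaces $|\xi|^2$ by $|\xi|^2+t$. Their densities are $e^{-s}\mathbf 1_{s\ge0}$ and $e^{t-s}\mathbf 1_{s\ge t}$, and the second is at most $e^t$ times the first. ∎

For PSD matrices $P$ and $N$,
$$Z+P-N=\tfrac2\varepsilon\Big[\big(XX^*+\tfrac\varepsilon2P\big)-\big(YY^*+\tfrac\varepsilon2N\big)\Big].$$
Apply Lemma 2 to $X$ with $Y$ fixed, and then to $Y$ with $X$ fixed. This gives
$$\Pr[Z+P-N\in S]\le e^{\varepsilon(\operatorname{tr}P+\operatorname{tr}N)/2}\,\Pr[Z\in S].\tag{1}$$
Taking $P=yy^*$ and $N=xx^*$ shows that releasing $A=M+Z$ is $\varepsilon$-DP. Since $H$ is a function of $A$, releasing $H$ is $\varepsilon$-DP too.

### Error

We need a standard Gaussian estimate. Put
$$s_k(X)=\max\{\|X^*Q\|_F^2:\ Q\in\mathbb C^{d\times k},\ \|Q\|\le1\}.$$
In particular, $s_1(X)=\|X\|^2$.

**Lemma 3.** $\mathbb E\,e^{s_k(X)/8}\le e^{4dk}$.

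*Proof.* Let $\mathcal N$ be a maximal $\frac12$-separated subset of the ball $\{\|Q\|\le1\}$. Comparing volumes gives $|\mathcal N|\le5^{2dk}$. Every point of the ball is within $\frac12$ of $\mathcal N$, so
$$\sqrt{s_k(X)}\le\max_{Q\in\mathcal N}\|X^*Q\|_F+\tfrac12\sqrt{s_k(X)}.$$
Thus $s_k(X)\le4\max_{Q\in\mathcal N}\|X^*Q\|_F^2$.

For fixed $Q$, the singular value decomposition shows that $\|X^*Q\|_F^2$ is a sum of $dk$ independent exponential variables with means at most 1. Hence
$$\mathbb E\,e^{s_k(X)/8}\le\sum_{Q\in\mathcal N}\mathbb E\,e^{\|X^*Q\|_F^2/2}\le25^{dk}\,2^{dk}\le e^{4dk}.\qquad∎$$

By independence and Markov's inequality,
$$\Pr\big[s_k(X)+s_k(Y)>8(8dk+t)\big]\le e^{-t}.\tag{2}$$

The output $H$ maximizes $\langle A,\cdot\rangle$ over $\mathcal O_\Lambda$. This is the classical non-private solution. Indeed, $\Lambda$ is a nonnegative combination of the projections onto the first $j$ coordinates. By Ky Fan's principle, $\langle A,\cdot\rangle$ is maximized over rank-$j$ orthogonal projections by projecting onto the top $j$ eigenvectors of $A$.

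Let $H_*\in\mathcal O_\Lambda$ be built in the same way from $M$, so that $\langle M,H_*\rangle=\sum_{i\le k}\gamma_i\lambda_i$. Every element of $\mathcal O_\Lambda$ has the form $\lambda_1QQ^*$ with $Q\in\mathbb C^{d\times k}$ and $\|Q\|\le1$. Its inner product with $XX^*$ therefore lies in $[0,\lambda_1s_k(X)]$, and likewise for $Y$. Since $\langle M+Z,H\rangle\ge\langle M+Z,H_*\rangle$,
$$\langle M,H_*-H\rangle\le\langle Z,H-H_*\rangle\le\frac{2\lambda_1}{\varepsilon}\big(s_k(X)+s_k(Y)\big).\tag{3}$$
The error bound follows from (2) with $t=\log(1/\beta)$.

The algorithm consists of $2d^2$ complex Gaussian samples, a constant number of matrix sums and products, and one diagonalization. This proves Theorem 1(a). ∎

## 3. The cost of diagonalizing: proof of Theorem 1(b)

Because $A$ is already private, any approximate eigensolver can be used. We use Jacobi's method, which keeps the output exactly on the orbit. Write $A^\circ=A-\frac{\operatorname{tr}A}{d}I$.

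Start from a unitary $V$, and let $\rho$ be the Frobenius norm of the off-diagonal part of $V^*A^\circ V$. While $\rho>1/\varepsilon$, find an off-diagonal entry $b$ of largest modulus. Multiply $V$ by a two-coordinate unitary that diagonalizes the $2\times2$ principal submatrix containing $b$.

Each step costs $O(d^2)$ operations and lowers $\rho^2$ by $2|b|^2\ge2\rho^2/d^2$. The total cost is therefore
$$O\big(d^4\log(2+\varepsilon\|A^\circ\|_F)\big).\tag{4}$$

At the end, $V$ exactly diagonalizes a Hermitian matrix $\tilde A$ with $\|\tilde A-A\|\le1/\varepsilon$. Use $\tilde A$ in step 2 of the algorithm. This preserves privacy and adds at most $2k\lambda_1/\varepsilon$ to (3).

We have $\|M^\circ\|_F\le\sqrt d\,(\gamma_1-\gamma_d)$ and $\varepsilon\,\mathbb E\|Z\|_F\le4d^2$. By Jensen's inequality, (4) gives the claimed running time in expectation.

**From expected to worst-case time.** It remains to cut off the very unlikely runs in which the noise is huge. Run the procedure above with $\varepsilon/2$ in place of $\varepsilon$. Start it from a Haar-random unitary $V_0$, obtained by Gram–Schmidt from a fresh Gaussian matrix. Put
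$$L=\sqrt d\,\|M^\circ\|_F,\qquad R=\frac{32\sqrt d}{\varepsilon}\Big(8d+2L+\frac8\varepsilon\Big).$$
If $\|A^\circ\|_F>R$, skip the iteration and output $V_0\Lambda V_0^*$. By (4), the cost now always satisfies the claimed bound.

Since $R$ depends on $M$, we must check privacy again. Let $\nu$ and $\tilde\nu$ be the output laws without and with the cutoff, and let $\mu$ be the law of $V_0\Lambda V_0^*$. We use three facts.

- By (2) with $k=1$, the probability $\delta=\Pr[\|Z^\circ\|_F>R]$ is at most $e^{-2L}\varepsilon/8$.
- By (1), applied to the positive and negative parts of $\pm M^\circ$, the laws of $A^\circ$ and $Z^\circ$ are within a factor $e^L$ of each other.
- The uncut output has the form $V_0F(V_0^*A^\circ V_0)V_0^*$ for a fixed map $F$ into $\mathcal O_\Lambda$. The matrix $V_0^*Z^\circ V_0$ is independent of $V_0$. So with $Z^\circ$ in place of $A^\circ$, this output has law $\mu$ and is independent of $\|Z^\circ\|_F$.

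It follows that $\nu\ge e^{-L}\mu$. The measure removed by the cutoff and the measure added by it are each at most $e^L\delta\mu\le\frac\varepsilon8\nu$. Hence
$$(1-\varepsilon/8)\,\nu\le\tilde\nu\le(1+\varepsilon/8)\,\nu.$$
The privacy ratio is at most $e^{\varepsilon/2}\frac{1+\varepsilon/8}{1-\varepsilon/8}\le e^\varepsilon$. Failure probabilities grow by a factor of at most $9/8$, which changes only the constant in the error bound. ∎

## 4. The companion results

### Private eigenvalues

The reduction used for [1, Theorem 2.3] also applies to our algorithm. Adding $vv^*$ lowers no eigenvalue and raises their sum by $|v|^2$. The spectrum therefore has $\ell_1$-sensitivity at most 2, and releasing $\tilde\gamma_i=\gamma_i+\operatorname{Lap}(4/\varepsilon)$ for $i\le k$ is $\varepsilon/2$-DP.

Apply Theorem 1 with budget $\varepsilon/2$ and $\lambda_i=\max(0,\min_{j\le i}\tilde\gamma_j)$. With probability at least $1-\beta/2$, we have $\lambda_1\le\gamma_1+O(\varepsilon^{-1}\log\frac2\beta)$ and $|\lambda_i-\gamma_i|=O(\varepsilon^{-1}\log\frac{2k}\beta)$ for all $i\le k$. So with probability at least $1-\beta$,
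$$\begin{aligned}\|M-H\|_F^2&=\sum_{i>k}\gamma_i^2+\sum_{i\le k}(\gamma_i-\lambda_i)^2+2\langle M,H_*-H\rangle\\&\le\sum_{i>k}\gamma_i^2+\tilde O\Big(\frac{dk}\varepsilon\Big(\gamma_1+\frac1\varepsilon\Big)\Big).\end{aligned}$$
This is their Frobenius bound, with $\tilde O$ now hiding only logarithms of $1/\beta$.

### Packing the orbit

The packing bound in [1] uses Szarek's entropy estimates for Grassmannians, the Davis–Kahan theorem and principal vectors. We work directly in exponential coordinates, in the spirit of [12]. Gaussian matrices are also used to pack an operator-norm ball in [7].

From now on $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ with $\lambda_1\ge\dots\ge\lambda_d\ge0$.

**Proposition 4.** *Let $p,q\ge1$ with $p+q\le d$. Put $r=\min(p,q)$, and suppose $g=\lambda_p-\lambda_{d-q+1}>0$. For $0<\theta\le\frac14$ and $\zeta>0$, the orbit $\mathcal O_\Lambda$ contains at least*
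$$\Big(\frac{\theta g\sqrt r}{34\,\zeta}\Big)^{2pq}$$
*matrices at pairwise Frobenius distance at least $\zeta$. Each such matrix $M$ satisfies $\|M-\Lambda\|\le2\theta\lambda_1$ and $\operatorname{rank}(M-\Lambda)\le4r$.*

*Proof.* For $B\in\mathbb C^{p\times q}$ with $\|B\|\le\theta$, let $K$ have $B$ in its top right corner, $-B^*$ in its bottom left corner, and zeros elsewhere. Put $M_B=e^K\Lambda e^{-K}\in\mathcal O_\Lambda$. The matrix $e^K-I$ has norm at most $\theta$ and rank at most $2r$. This gives the two bounds on $M_B-\Lambda$.

Let $B'$ and $K'$ be a second such pair, and put $T=e^{-K}e^{K'}$. Then
$$T-I=\int_0^1e^{-tK}(K'-K)e^{tK'}\,dt.$$
Since $\|e^{-tK}-I\|$ and $\|e^{tK'}-I\|$ are at most $t\theta$,
$$\|T-I-(K'-K)\|_F\le\theta\|K'-K\|_F\le\tfrac12\|B'-B\|_F.$$
So the top right $p\times q$ corner of $T$ has Frobenius norm at least $\frac12\|B'-B\|_F$. Therefore
$$\|M_B-M_{B'}\|_F^2=\|\Lambda T-T\Lambda\|_F^2=\sum_{a,b}(\lambda_a-\lambda_b)^2|T_{ab}|^2\ge\frac{g^2}4\|B-B'\|_F^2.$$

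It remains to count a maximal subset of $\{\|B\|\le\theta\}$ with Frobenius separation $\rho=2\zeta/g$. The balls of radius $\rho$ about its points cover $\{\|B\|\le\theta\}$.

Let $n=pq$, $m=\max(p,q)$ and $\sigma=\theta/(7\sqrt m)$. Let $G$ be a $p\times q$ standard complex Gaussian matrix. Viewing $G$ as part of an $m\times m$ matrix, Lemma 3 gives $\Pr[\|\sigma G\|\le\theta]\ge\frac12$. The density of $\sigma G$ is at most $(\pi\sigma^2)^{-n}$, so any Frobenius ball of radius $\rho$ has probability at most
$$\frac{(\rho/\sigma)^{2n}}{n!}\le\Big(\frac{49e\rho^2}{\theta^2r}\Big)^n.$$
The number of points is thus at least $\frac12\big(\theta^2r/(49e\rho^2)\big)^n\ge\big(\theta\sqrt r/(17\rho)\big)^{2n}$. ∎

These matrices lie within Frobenius distance $4\theta\lambda_1\sqrt r$ of $\Lambda$. Given $i<j$ and $\omega>0$, take
$$p=i,\qquad q=d-j+1,\qquad\theta=\frac{\min(\omega,\lambda_1\sqrt r)}{4\lambda_1\sqrt r}.$$
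By unitary invariance, every Frobenius ball of radius $\omega$ in $\mathcal O_\Lambda$ then has a $\zeta$-packing of size at least
$$\left(\frac{\min\big(\omega,\lambda_1\sqrt i,\lambda_1\sqrt{d-j+1}\big)\,(\lambda_i-\lambda_j)}{136\,\lambda_1\zeta}\right)^{2i(d-j+1)}.$$
This is the local bound of [1, Theorem 2.7]. Taking $\omega$ large gives their bound for the whole orbit.

### The lower bound

**Theorem 5.** *There is an absolute constant $c>0$ with the following property. Let $d\ge2$, $0<\varepsilon\le d$ and $\lambda_1>0$. For every matrix-valued $\varepsilon$-DP algorithm $\mathcal A$ there is an input $M\in\mathcal O_\Lambda$ such that, with probability at least $\frac12$,*
$$\|M-\mathcal A(M)\|_F^2\ge c\,\min\Big(1,\frac{d^2}{\varepsilon^2\lambda_1^2}\Big)\max_{1\le i\le d/2}i\,(\lambda_i-\lambda_{d-i+1})^2.$$

*Proof.* We use the standard packing argument [6]. Let $i$ attain the maximum, which we may assume is positive, and put $h=\lceil d/2\rceil$. The gaps $g$ for $(p,q)=(i,h)$ and $(p,q)=(h,i)$ sum to at least $\lambda_i-\lambda_{d-i+1}$. Choose the pair with the larger gap. Then
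$$r=i,\qquad2pq\ge id,\qquad g\ge\tfrac12(\lambda_i-\lambda_{d-i+1}).$$
Apply Proposition 4 with $\theta=\frac14\min(1,d/(\varepsilon\lambda_1))$ and $\zeta=\theta g\sqrt i/(34e^7)$. It gives at least $e^{7id}$ matrices $M$.

Each difference $M-\Lambda$ is a signed sum of at most $4i(2\theta\lambda_1+1)\le6id/\varepsilon$ terms $vv^*$ with $|v|\le1$. Adding the positive terms first gives a chain of PSD neighbors from $\Lambda$ to $M$.

Suppose that for each of these matrices, $\mathcal A(M)$ lies in the open Frobenius ball of radius $\zeta/2$ about $M$ with probability greater than $\frac12$. By privacy, $\mathcal A(\Lambda)$ lies in each of these disjoint balls with probability at least $\frac12e^{-6id}$. These probabilities sum to at least $\frac12e^{id}>1$, a contradiction. So for some $M$ the squared error is at least $\zeta^2/4$ with probability at least $\frac12$. ∎

An output of rank at most $k$ also has squared error at least $\sum_{\ell>k}\lambda_\ell^2$, by the Eckart–Young theorem. Averaging the two bounds gives Theorem 2.4 and Corollaries 2.5 and 2.6 of [1] for $\varepsilon\le d$. Their factor $\min(1,d/(\varepsilon\lambda_1^2))$ is at most ours in this range.

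Those results are stated in [1] for all $\varepsilon>0$. We do not prove them for $\varepsilon>d$, and some restriction is necessary. To see this, take $d=2$ and $\Lambda=\operatorname{diag}(1,0)$. The orbit is a 2-sphere, so it has a $\delta$-net of size $J=O(\delta^{-2})$. Give weight $e^\varepsilon=2J$ to the net point nearest the input and weight 1 to the others, and sample accordingly. This is $\varepsilon$-DP and has squared error $O(e^{-\varepsilon})$ with probability at least $2/3$, whereas the unrestricted statement would require $\Omega(1/\varepsilon)$.

Finally, Theorem 5 shows that the error $dk\lambda_1/\varepsilon$ in Theorem 1 is optimal when $\lambda_1=\dots=\lambda_k>0$, $k\le d/2$ and $\varepsilon\le d$. Put $\gamma=d/\varepsilon$, and consider inputs equal to $\gamma$ times a rank-$k$ projection. Applying Theorem 5 to the estimate $(\gamma/\lambda_1)H$ gives an input for which, with probability at least $\frac12$,
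$$\langle M,H_*-H\rangle=\frac{\lambda_1}{2\gamma}\Big\|M-\frac\gamma{\lambda_1}H\Big\|_F^2\ge\frac c2\cdot\frac{dk\lambda_1}\varepsilon.$$
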